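\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\BR}{\mathbb R}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\len}{len}

\title{A Short Proof of APX-Hardness for Euclidean Steiner Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Euclidean Steiner Tree asks for a shortest network through $n$ given points, where the network may branch anywhere. Bartlmae [arXiv'26] recently showed that this problem is APX-hard in $O(\log n)$ dimensions, resolving a question from the work of Arora and Trevisan. We give a short proof of this theorem. We keep Bartlmae's idea of encoding three-dimensional matching by densely sampled cables, but place the cables in four parallel subspaces, one for each vertex of a regular tetrahedron. The instance is then an explicit formula in the words of an error-correcting code, and has logarithmic dimension from the start. The analysis uses no fallback gadgets, makes no modification to the Steiner tree, and needs neither the Johnson--Lindenstrauss lemma nor Kirszbraun's theorem. As a consequence, it also applies to $\ell_p$ norms.
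\end{abstract}

\section{Introduction}
\label{sec:introduction}

An instance of Euclidean Steiner Tree is a set of $n$ \emph{terminals} in a Euclidean space. The task is to join them by line segments of least total length. The segments may meet at arbitrary further points, called \emph{Steiner points}.

The problem is NP-hard in the plane by a theorem of Garey, Graham, and Johnson~\cite{GGJ77}. Arora~\cite{Arora98} found a polynomial-time approximation scheme (PTAS) for each fixed dimension, and Mitchell~\cite{Mitchell99} found one for the plane. Trevisan~\cite{Trevisan00} showed that Euclidean TSP becomes APX-hard in logarithmic dimension, but the corresponding question for Steiner trees stayed open. Fleischmann, Gavva, and Karthik~\cite{FGK25} answered it for the variant in which the Steiner points come from a given list. Fleischmann, Gamboa Quintero, Karthik, Mat\v{e}jka, and Petr~\cite{FGKMP} proposed an approach to the unrestricted problem through conjectures on regular simplices.

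The question was settled by Bartlmae~\cite{Bartlmae26}. That proof represents the elements of a matching instance by \emph{cables}, which are trees of line segments, and routes them between two kinds of gadgets in linear dimension. It samples the cables densely and patches a Steiner tree on the samples until it contains an approximate copy of each cable. Finally, it lowers the dimension by a derandomised Johnson--Lindenstrauss lemma and Kirszbraun's extension theorem. We know of no other proof.

\paragraph{Our contributions.}
We give a simpler proof of the APX-hardness theorem.

\begin{theorem}[{Bartlmae~\cite[Theorem~1]{Bartlmae26}}]
\label{thm:main}
There is a constant $\varepsilon>0$ such that approximating Euclidean Steiner Tree within a factor of $1+\varepsilon$ is NP-hard, even for $n$ terminals in $O(\log n)$ dimensions.
\end{theorem}

The only hardness result we assume is Petrank's theorem on three-dimensional matching, which is also the starting point of~\cite{Bartlmae26}. The only Steiner trees we need to know are those of a segment and of an equilateral triangle. The usual padding argument then gives the second theorem of that paper.

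\begin{theorem}[{Bartlmae~\cite[Theorem~2]{Bartlmae26}}]
\label{thm:loglog}
If $\mathrm{NP}\not\subseteq\mathrm{SUBEXP}$, then there is no PTAS for Euclidean Steiner Tree on $n$ terminals in $O(\log\log n)$ dimensions.
\end{theorem}

Since we do not reduce the dimension, we use very little that is specific to the Euclidean norm. One additional inequality gives the following extension.

\begin{theorem}
\label{thm:lp}
Let $p\ge1$ be rational, or let $p=\infty$. Theorem~\ref{thm:main} remains true, with $\varepsilon$ depending on $p$, when lengths are measured in the $\ell_p$ norm.
\end{theorem}

With unrestricted Steiner points, APX-hardness in high dimension was also known for $p=1$~\cite{Trevisan00} and $p=\infty$~\cite{FGK25}. We are not aware of an earlier proof for $p\notin\{1,2,\infty\}$. Bartlmae's running-time lower bounds in fixed dimension are a separate result, which we do not reprove.

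\paragraph{Techniques.}
The overall plan is due to Bartlmae~\cite{Bartlmae26}: there is one cable per element and a backbone, the cables are sampled densely, and joining four cables at once is rewarded. From the same paper we borrow the thin tubes around the cables, the observation that a piece of the tree must pay to leave its tube, the incidence graph of cables and connectors, and the disjoint-balls bound for long connectors. Dense rows of terminals already appear in the reduction of Garey, Graham, and Johnson~\cite{GGJ77}.

Our contribution is a layout and an analysis that remove most of the work from this plan.
\begin{enumerate}[(i)]
\item \emph{No routing and no dimension reduction.} Every cable is a star, given by a formula in $O(\log n)$ dimensions. All the distance bounds we need follow from one inequality about a code.
\item \emph{One projection in place of gadgets.} Keeping only the last four coordinates collapses every cable to a vertex of one fixed tetrahedron. This bounds the cost of joining cables wherever the connection is made.
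\item \emph{No cable recovery.} We never repair the tree. We only bound its length near the cables from below, by counting terminals.
\end{enumerate}

\paragraph{Further related work.}
Trevisan~\cite{Trevisan00} used error-correcting codes to reach logarithmic dimension for TSP. More recently, Bhore, Kisfaludi-Bak, Marx, and Odak~\cite{BKMO26} used blocks of nearly orthogonal vectors to prove W[1]-hardness of the discrete Euclidean $k$-Steiner tree problem in logarithmic dimension.

\section{Preliminaries}
\label{sec:preliminaries}

An instance of \emph{3DM-3} is a set of triples $E\subseteq\{1,\ldots,r\}^3$. Its $3r$ \emph{elements} are the pairs $(i,a)$ with $1\le i\le3$ and $1\le a\le r$, and a triple $t=(t_1,t_2,t_3)$ contains the three elements $(i,t_i)$. No element lies in more than three triples. A \emph{matching} is a set of triples no two of which share an element, and $\nu(E)$ is the largest size of a matching.

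\begin{theorem}[Petrank~\cite{Petrank94}, building on Kann~\cite{Kann91}]
\label{thm:petrank}
There is a constant $\delta>0$ for which it is NP-hard to tell instances of 3DM-3 with $\nu(E)=r$ from instances with $\nu(E)\le(1-\delta)r$.
\end{theorem}

An instance in which some element lies in no triple can be rejected at once. We exclude such instances, so $r\le|E|\le3r$.

\paragraph{Networks.}
A \emph{network} is a connected union of finitely many closed segments. Its length, written $\len$, counts overlapping parts once. We write $\OPT(P)$ for the least length of a network containing $P$. Any two points of a network are joined by a path in it. Deleting coordinates maps a network to a network that is no longer.

\paragraph{A code.}
We use the greedy code of Gilbert~\cite{Gilbert52} in the following form.

\begin{lemma}
\label{lem:code}
In time polynomial in $r$, one can compute rational vectors $z_1,\ldots,z_r\in\BR^d$ of norm $20$, where $d=O(\log r)$, such that
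\begin{equation}
\label{eq:code}
    \|\lambda z_a-\mu z_b\|\ge10\lambda
    \qquad\text{for all }a\ne b\text{ and all }\lambda,\mu\ge0.
\end{equation}
\end{lemma}

\begin{proof}
Let $d$ be the least perfect square greater than $8\ln r$. By Hoeffding's inequality, a Hamming ball of radius $d/4$ in $\{\pm1\}^d$ contains at most $e^{-d/8}2^d<2^d/r$ words. A greedy scan of the $2^d=r^{O(1)}$ words therefore finds $r$ words, any two of which differ in at least $d/4$ places. Multiply them by $20/\sqrt d$. Wherever $z_a$ and $z_b$ have opposite signs, the entry of $\lambda z_a-\mu z_b$ has absolute value at least $20\lambda/\sqrt d$. This gives~\eqref{eq:code}.
\end{proof}

\paragraph{The tetrahedron.}
Let $f_0,f_1,f_2,f_3$ be the standard basis of $\BR^4$, and let $\sigma_j$ be the least length of a network containing $j$ of these points. Clearly $\sigma_2=\sqrt2$. The shortest network on an equilateral triangle is the star from its centre, so $\sigma_3=\sqrt6>2.44$. The star from the centre of the tetrahedron gives $\sigma_4\le2\sqrt3<3.5$. Set $\kappa=6/5$. Then, for all $0<\eta\le1/100$,
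\begin{equation}
\label{eq:tetrahedron}
    \sigma_2-2\eta\ge\kappa,
    \qquad
    \sigma_3-3\eta\ge2\kappa,
    \qquad
    \Delta:=3\kappa-\sigma_4>0.
\end{equation}

\section{Technical Overview}
\label{sec:overview}

View the triple $(a,b,c)$ as the point $(z_a,z_b,z_c)\in\BR^{3d}$. The triples containing the element $(1,a)$ lie in the flat whose first block is $z_a$, and we join them by a star within that flat. We do the same in the other two blocks. One more star, the backbone, joins all triples to the origin. These stars are our cables.

Now append four coordinates: $f_0$ on the backbone, and $f_i$ on the cable of each element $(i,a)$. This puts the cables into four parallel layers. Cables in the same layer are far apart, so a short connection meets at most one cable per layer. Its last four coordinates then trace a network on vertices of the tetrahedron. By~\eqref{eq:tetrahedron}, joining $k+1$ cables costs at least $\kappa k$, with one exception: joining four cables can save $\Delta$. Four cables are close together only at a triple of $E$. Each element needs to be connected only once, so the total saving is at most $\Delta\nu(E)$.

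Finally, we replace each cable by finitely many terminals. A network on these terminals spends almost the full length of the cables in a thin neighbourhood of them, and pays for the connections outside that neighbourhood. The cables have total length $O(r)$, so a difference of $\Delta\delta r$ in the saving is a constant fraction of the optimum.

\section{The layered reduction}
\label{sec:reduction}

\subsection{Layered instances}
\label{sec:instances}

We work in $\BR^d\times\BR^d\times\BR^d\times\BR^4$ and call the first three factors \emph{blocks}. For $t=(a,b,c)\in E$ and $0\le\lambda\le1$, define
\begin{align*}
    x_{t,0}(\lambda)&=(\lambda z_a,\ \lambda z_b,\ \lambda z_c,\ f_0),&
    x_{t,1}(\lambda)&=(z_a,\ \lambda z_b,\ \lambda z_c,\ f_1),\\
    x_{t,2}(\lambda)&=(\lambda z_a,\ z_b,\ \lambda z_c,\ f_2),&
    x_{t,3}(\lambda)&=(\lambda z_a,\ \lambda z_b,\ z_c,\ f_3).
\end{align*}
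Let $\eta\le1/100$ be the reciprocal of a positive integer. The terminals are
\[
    P_\eta=\bigl\{x_{t,i}(\lambda)\ :\ t\in E,\ \ 0\le i\le3,\ \ \lambda\in\{0,\eta^2,2\eta^2,\ldots,1\}\bigr\}.
\]
This completes the construction.

We call the segment $A_{t,i}=x_{t,i}([0,1])$ an \emph{arm} in \emph{layer} $i$. The \emph{cables} are the \emph{backbone} $\Gamma_0=\bigcup_{t}A_{t,0}$ and, for each element $(i,a)$, the set $\Gamma_{i,a}=\bigcup_{t:\,t_i=a}A_{t,i}$. Each cable is connected, because its arms share the endpoint with $\lambda=0$. Every arm has length $20\sqrt3$ or $20\sqrt2$, which is less than $35$. The total length of the arms is
\[
    L=20(\sqrt3+3\sqrt2)\,|E|\le360r.
\]

Points in different layers are at least $1$ apart. Inequality~\eqref{eq:code} gives three further bounds.
\begin{enumerate}[(D1)]
\item Distinct cables $\Gamma_{i,a},\Gamma_{i,b}$ in the same layer are at least $10$ apart, since their $i$th blocks are $z_a$ and $z_b$.
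\item If $t_i\ne a$, then $\Gamma_{i,a}$ and $A_{t,0}$ are at least $10$ apart, since their $i$th blocks are $z_a$ and a nonnegative multiple of $z_{t_i}$.
\item If $t\ne t'$, then $\|x_{t,i}(\lambda)-x_{t',i}(\mu)\|\ge10\lambda$. To see this, consider a block $j$ with $t_j\ne t'_j$.
\end{enumerate}

The rest of this section proves the following theorem.

\begin{theorem}[Layered reduction]
\label{thm:reduction}
Let $\tau=L+\sigma_4r$. If $\nu(E)=r$, then $\OPT(P_\eta)\le\tau$. For every instance $E$,
\[
    \OPT(P_\eta)\ge\tau+\Delta\bigl(r-\nu(E)\bigr)-13000\,\eta r.
\]
\end{theorem}

The upper bound is immediate. For each $t\in E$, the four points $x_{t,i}(1)$ form a translate of the tetrahedron, so a network of length $\sigma_4$ joins the backbone to the cables of the three elements of $t$. Take all cables together with these networks for the triples of a matching of size $r$. The result is connected, contains $P_\eta$, and has length at most $\tau$.

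For the lower bound, fix any network $T\supseteq P_\eta$. Let $N$ be the set of points at distance at most $\eta$ from some cable. We bound the lengths of $T\cap N$ and $T\setminus N$ separately.

\subsection{Length near the cables}
\label{sec:near}

\begin{lemma}
\label{lem:near}
$\len(T\cap N)\ge(1-36\eta)L$.
\end{lemma}

\begin{proof}
The \emph{tube} of $A_{t,i}$ is the closed $\eta$-neighbourhood of the shortened arm $x_{t,i}([\eta,1])$. The tubes lie in $N$. They are pairwise disjoint, because shortened arms in the same layer are at least $10\eta$ apart by (D3), and different layers are at least $1$ apart.

Fix an arm of length $\ell$ and its tube $Z$. Since $Z$ is convex, $T\cap Z$ is a finite union of segments. The shortened arm carries more than $(1-\eta)/\eta^2$ terminals at spacing $h=\eta^2\ell$. Let $C$ be a component of $T\cap Z$ that contains $k\ge1$ of them. Then
\[
    \len(C)\ge(k-1)h
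    \qquad\text{and}\qquad
    \len(C)\ge\eta.
\]
The first bound holds because $C$ joins the first and the last of its $k$ terminals. For the second, follow a path in $T$ from one of these terminals towards another layer, and stop when it first reaches distance $\eta$ from its start. This part of the path lies in $Z$, and hence in $C$.

Since $h\le35\eta^2$, the two bounds give $kh\le\len(C)+h\le(1+35\eta)\len(C)$. Summing over the components, we obtain
\[
    \len(T\cap Z)\ge\frac{1-\eta}{1+35\eta}\,\ell\ge(1-36\eta)\,\ell.
\]
Summing over the arms proves the lemma.
\end{proof}

\subsection{Connectors and matchings}
\label{sec:connectors}

A network \emph{touches} a cable if it has a point at distance at most $\eta$ from that cable. A set of cables is \emph{good} if it equals $\{\Gamma_0,\Gamma_{1,a},\Gamma_{2,b},\Gamma_{3,c}\}$ for some $(a,b,c)\in E$.

\begin{lemma}
\label{lem:connector}
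Let $X$ be a set of $k+1$ cables, and let $S$ be a network that touches each of them. If $X$ is good, then $\len(S)\ge\kappa k-\Delta-4\eta$. Otherwise, $\len(S)\ge\kappa k$.
\end{lemma}

\begin{proof}
We may assume $k\ge1$. Let $g$ be the largest number of cables of $X$ in one layer. Layer $0$ contains only the backbone, so $k\le3g$.

Suppose $g\ge2$. By (D1), $S$ has $g$ points at pairwise distance at least $10-2\eta>9$. The balls of radius $9/2$ around them are disjoint, and each contains a path in $S$ from its centre to its boundary. Hence $\len(S)\ge\frac92g\ge\frac32k\ge\kappa k$.

Now suppose $g=1$, so that $k\le3$. Project $S$ to the last four coordinates. The image passes within distance $\eta$ of $k+1$ of the points $f_i$. Joining it to these points shows that
\[
    \len(S)\ge\sigma_{k+1}-(k+1)\eta.
\]
By~\eqref{eq:tetrahedron}, this proves the claim if $k\le2$ or if $X$ is good. In the remaining case, $X=\{\Gamma_0,\Gamma_{1,a},\Gamma_{2,b},\Gamma_{3,c}\}$ with $(a,b,c)\notin E$. Then $S$ comes within distance $\eta$ of a backbone arm $A_{t,0}$ with $t\ne(a,b,c)$. By (D2), this arm is at distance at least $10$ from one of the other three cables of $X$. Thus $\len(S)\ge10-2\eta\ge3\kappa$.
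\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:reduction}]
The set $N$ is a finite union of closed convex sets, so $T\setminus N$ consists of finitely many straight pieces. We call the closures of its components \emph{connectors}. They are networks, and their lengths sum to $\len(T\setminus N)$.

Form the bipartite graph that joins each connector to the cables it touches. This graph is connected. Indeed, the connectors and the closed $\eta$-neighbourhoods of the cables are finitely many closed sets, each meeting $T$, that cover the connected set $T$. No two of the neighbourhoods meet, and two connectors can meet only inside $N$, where they touch a common cable.

Choose a spanning tree of the graph and root it at $\Gamma_0$. For a connector $S$ with $k_S$ children, let $X_S$ consist of these children and the parent of $S$. Each element cable is the child of exactly one connector, so $\sum_Sk_S=3r$. If $X_S$ is good, then the parent of $S$ is the root $\Gamma_0$, and its children are the element cables of a triple. Different connectors have no child in common, so these triples form a matching. Hence $X_S$ is good for at most $\nu(E)$ connectors, and Lemma~\ref{lem:connector} gives
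\[
    \len(T\setminus N)\ge3\kappa r-(\Delta+4\eta)\,\nu(E)
    \ge\sigma_4r+\Delta\bigl(r-\nu(E)\bigr)-4\eta r.
\]
Add the bound of Lemma~\ref{lem:near}. The total error is $36\eta L+4\eta r\le13000\,\eta r$, since $L\le360r$.
\end{proof}

\section{No PTAS in high dimensions}
\label{sec:hardness}

\subsection{The gap in logarithmic dimension}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\delta\le1$ from Theorem~\ref{thm:petrank}, and fix $\eta$ so small that $13000\,\eta\le\Delta\delta/2$. The set $P_\eta$ can be computed in polynomial time. It consists of $n=\Theta(r)$ rational points in dimension $3d+4=O(\log n)$. Put $\beta=\Delta\delta/728$. Since $\tau\le364r$, Theorem~\ref{thm:reduction} gives
\begin{align*}
    \nu(E)=r&\quad\Longrightarrow\quad\OPT(P_\eta)\le\tau,\\
    \nu(E)\le(1-\delta)r&\quad\Longrightarrow\quad\OPT(P_\eta)\ge\tau+\tfrac12\Delta\delta r\ge(1+\beta)\tau.
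\end{align*}
As $\sigma_4$ is an absolute constant, we can compute $\tau$ to any fixed relative precision. A $(1+\beta/2)$-approximation therefore tells the two cases apart, which is NP-hard by Theorem~\ref{thm:petrank}.
\end{proof}

\subsection{Padding along an arm}

We follow the padding argument of Trevisan~\cite{Trevisan00} and Bartlmae~\cite{Bartlmae26}.

\begin{proof}[Proof of Theorem~\ref{thm:loglog}]
By assumption, there are a language in NP and a constant $\gamma>0$ such that the language cannot be decided in time $2^{O(s^\gamma)}$ on inputs of size $s$. The reduction above maps such an input to $s^{O(1)}$ terminals in $O(\log s)$ dimensions. Add $2^{\lceil s^\gamma\rceil}$ equally spaced terminals on one arm. This cannot decrease the optimum, and the network used for the upper bound already contains the new terminals, so the gap is preserved. There are now $n=2^{\Theta(s^\gamma)}$ terminals in $O(\log\log n)$ dimensions. A PTAS would decide the language in time $n^{O(1)}=2^{O(s^\gamma)}$, a contradiction.
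\end{proof}

\subsection{Other norms}

To pass to the $\ell_p$ norm, we need a substitute for~\eqref{eq:tetrahedron}. The calculation is in Appendix~\ref{app:omitted} and is not used for Theorems~\ref{thm:main} and~\ref{thm:loglog}.

\begin{lemma}
\label{lem:lp}
If lengths are measured in the $\ell_p$ norm, where $1\le p\le\infty$, then $\sigma_4/3<\sigma_3/2$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lp}]
Choose $\kappa$ strictly between $\sigma_4/3$ and $\sigma_3/2$. A path through three basis vectors shows $\sigma_3\le2\sigma_2$, so~\eqref{eq:tetrahedron} holds for all sufficiently small $\eta$. The star from the origin shows $\sigma_3\le3$, so $\kappa\le3/2$, as Lemma~\ref{lem:connector} requires.

In Lemma~\ref{lem:code}, multiply the codewords instead by a rational number between $40d^{-1/p}$ and $80d^{-1/p}$. Then~\eqref{eq:code} holds in $\ell_p$, because $(d/4)^{1/p}\cdot40d^{-1/p}\ge10$. Every arm has length at most $240$, and $L$ can be computed to any fixed relative precision.

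Beyond these facts, Section~\ref{sec:reduction} uses only that lengths come from a norm, that $\|f_i-f_j\|\ge1$ for $i\ne j$, and that deleting coordinates does not increase distances. All of this holds in $\ell_p$. The proofs of Theorems~\ref{thm:reduction} and~\ref{thm:main} therefore apply, with the constants derived from the arm length replaced by larger ones.
\end{proof}

\section{Discussion and open problems}
\label{sec:discussion}

\paragraph{Fixed dimension.}
Our layout needs a separate block of coordinates for each part of the matching instance. It does not replace the routings that Bartlmae~\cite{Bartlmae26} uses for nearly tight lower bounds in fixed dimension. Is there an equally short proof of those bounds, in particular in the plane?

\paragraph{The inapproximability factor.}
We have not optimised the constants. Most of the length of an optimal network is spent on the cables, whatever the size of the matching, so the resulting $\varepsilon$ is very small. It would be interesting to find a reduction that avoids dense sampling altogether.

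\section*{AI methodology}

This paper was written by an AI model, Claude, starting from~\cite{Bartlmae26}. The proofs have not been refereed or checked by a proof assistant.

\begin{thebibliography}{99}

\bibitem{Arora98}
S.~Arora.
Polynomial time approximation schemes for Euclidean traveling salesman and other geometric problems.
\emph{J. ACM}, 45(5):753--782, 1998.

\bibitem{Bartlmae26}
S.~Bartlmae.
Inapproximability of Euclidean Steiner Tree.
arXiv:2611.24611, 2026.

\bibitem{BKMO26}
S.~Bhore, S.~Kisfaludi-Bak, D.~Marx, and S.~Odak.
Parameterized tractability of Euclidean $k$-Steiner Tree.
arXiv:2612.24457, 2026.

\bibitem{FGKMP}
H.~Fleischmann, G.~A. Gamboa Quintero, Karthik C.~S., J.~Mat\v{e}jka, and J.~Petr.
On Steiner trees of the regular simplex.
\emph{J. Comput. Geom.}, 2025. arXiv:2312.01252.

\bibitem{FGK25}
H.~Fleischmann, S.~T. Gavva, and Karthik C.~S.
On approximability of Steiner tree in $\ell_p$-metrics.
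\emph{TheoretiCS}, 4, Article~4, 2025. arXiv:2306.02189.

\bibitem{GGJ77}
M.~R. Garey, R.~L. Graham, and D.~S. Johnson.
The complexity of computing Steiner minimal trees.
\emph{SIAM J. Appl. Math.}, 32(4):835--859, 1977.

\bibitem{Gilbert52}
E.~N. Gilbert.
A comparison of signalling alphabets.
\emph{Bell System Tech. J.}, 31(3):504--522, 1952.

\bibitem{Kann91}
V.~Kann.
Maximum bounded 3-dimensional matching is MAX SNP-complete.
\emph{Inform. Process. Lett.}, 37(1):27--35, 1991.

\bibitem{Mitchell99}
J.~S.~B. Mitchell.
Guillotine subdivisions approximate polygonal subdivisions: a simple polynomial-time approximation scheme for geometric TSP, $k$-MST, and related problems.
\emph{SIAM J. Comput.}, 28(4):1298--1309, 1999.

\bibitem{Petrank94}
E.~Petrank.
The hardness of approximation: gap location.
\emph{Comput. Complexity}, 4(2):133--157, 1994.

\bibitem{Trevisan00}
L.~Trevisan.
When Hamming meets Euclid: the approximability of geometric TSP and Steiner tree.
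\emph{SIAM J. Comput.}, 30(2):475--485, 2000.

\end{thebibliography}

\appendix

\section{Omitted proofs}
\label{app:omitted}

\begin{proof}[Proof of Lemma~\ref{lem:lp}]
Let $1/p+1/q=1$. For $j\in\{3,4\}$, put $w_j=(j-1,1,\ldots,1)\in\BR^j$. The star that joins $f_0,\ldots,f_{j-1}$ to the centre $s(f_0+\cdots+f_{j-1})$ has length $j\|v_s\|_p$, where $v_s=(1-s,s,\ldots,s)\in\BR^j$. Since $\langle v_s,w_j\rangle=j-1$, H\"older's inequality gives $\|v_s\|_p\ge(j-1)/\|w_j\|_q$. Equality holds for some $s$: an extremal vector in H\"older's inequality can be chosen nonnegative with its last $j-1$ entries equal, and it is then a multiple of some $v_s$. The shortest such star thus has length $j(j-1)/\|w_j\|_q$.

For $j=3$, this star is a shortest network. Indeed, a network on three points contains paths to them from a common point $y$ that are disjoint apart from $y$, so its length is at least $\sum_{i=0}^2\|y-f_i\|_p$. By convexity and symmetry, this sum does not increase when we average the first three coordinates of $y$ and set the last one to zero. Hence
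\[
    \frac{\sigma_3}2=\frac{12}{\|(8,4,4)\|_q}
    \qquad\text{and}\qquad
    \frac{\sigma_4}3\le\frac{12}{\|(9,3,3,3)\|_q}.
\]

It remains to show $\|(8,4,4)\|_q<\|(9,3,3,3)\|_q$, which is clear for $q=\infty$. For finite $q$, put $B=4^q-3^q$. The inequality then reads $9^q-8^q+3^q>2B$. By the mean value theorem,
\[
    9^q-8^q\ge q\,8^{q-1}=2^{q-1}\,q\,4^{q-1}\ge2^{q-1}B.
\]
This suffices for $q\ge2$. For $1\le q<2$, it gives $9^q-8^q\ge B$, and we also have $3^q>B$ because $(4/3)^q<2$.
\end{proof}

\end{document}
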